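\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Isometries and projections on operator algebras]{Real isometries and contractive projections on operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Banach-Stone theorem for arbitrary surjective isometries, linear or not, between approximately unital complex Jordan operator algebras. After a translation and multiplication by a unitary, such a map is a real Jordan isomorphism modulo an ideal of cube zero. The exponent three is best possible. The ideal vanishes for semiprime algebras, and also for complex linear maps, in which case one recovers the theorem of Blecher and Neal. We also determine what replaces Tomiyama's theorem on a nonselfadjoint operator algebra. Every unital contractive projection satisfies four explicit identities. Conversely, a bounded unital projection satisfying them is contractive in an equivalent operator algebra norm if its range is isomorphic to a $2$-uniformly convex space, and this proviso cannot be dropped. As an application, the range of a real positive bicontractive projection on an approximately unital semiprime operator algebra is a Jordan subalgebra.
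\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a closed algebra of operators on a complex Hilbert space, and by a {\em Jordan operator algebra} a closed complex space of such operators which is stable under $a\circ b=\frac12(ab+ba)$. Kadison's theorem on isometries \cite{Kad}, and the theorems of Tomiyama, Choi, Effros and St{\o}rmer on projections \cite{Tom,CE,ES}, show that the norm of a $C^*$-algebra remembers much of the product. Blecher and Neal \cite{BN} investigated both kinds of theorem in the absence of an involution. Our purpose is to sharpen their results of both kinds.

We begin with isometries. Arazy and Solel \cite[Corollary 2.8]{AS} showed that a unital surjective complex linear isometry between unital Jordan operator algebras is a Jordan isomorphism. Building on this, \cite[Theorem 3.5]{BN} writes every surjective complex linear isometry between approximately unital Jordan operator algebras as a Jordan isomorphism times a unitary multiplier. These results rest on holomorphy, and so on complex linearity. Real linear isometries are understood for $C^*$-algebras and $JB^*$-algebras by work of Dang \cite{Dang}, and for function algebras by work of Ellis and Miura \cite{Ell,Miu}. Enami \cite{En} has recently studied when they split into linear and conjugate linear parts on a general Banach space. For the algebras just listed, a unital surjective real linear isometry preserves Jordan products. For operator algebras it need not: consider conjugation of the $(1,1)$ entry of an upper triangular matrix. Our first theorem shows how small the failure must be.

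We say that a Jordan ideal $I$ has {\em cube zero} if $I\circ(I\circ I)=0$. We call $A$ {\em nondegenerate} if $x\in A$ and $xAx=0$ imply $x=0$. For associative algebras this is the same as being semiprime, and it follows from semisimplicity.

\begin{theorem}\label{main1}
Let $T:A\to B$ be a distance preserving surjection between approximately unital Jordan operator algebras, and let $D$ be a $C^*$-algebra generated by $B$. Then
$$T=T(0)+\pi(\cdot)\,u,$$
where $u$ is a unitary in $\Delta(JM(B))\cap M(D)$, the space $C=Bu^*$ is a Jordan subalgebra of $D$, and $\pi$ is a real linear isometry of $A$ onto $C$. There is a closed Jordan ideal $I$ of $A$ such that $\pi(I)$ is a Jordan ideal of $C$, both ideals have cube zero, and
$$\pi(x\circ y)-\pi(x)\circ\pi(y)\in\pi(I),\qquad x,y\in A.$$
Moreover:
\begin{itemize}
\item[(1)] If $T-T(0)$ is complex linear, or if $A$ or $B$ is nondegenerate, then $I=0$.
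\item[(2)] If $I=0$ then $\pi$ is the direct sum of a complex linear and a conjugate linear Jordan isomorphism.
\item[(3)] If $B$ is an operator algebra then $C=B$.
\end{itemize}
\end{theorem}

We shall see that `cube zero' cannot be improved to `square zero', and that two unital operator algebras can be unitally real isometric without being isomorphic as real Jordan algebras. Blecher and Tepsan \cite[Section 2]{BT} asked for a variant of the Banach-Stone theorem for real Jordan operator algebras. Our examples rule out the literal variant, and Theorem \ref{main1} is the correct statement for algebras with complex scalars. We do not know whether it extends to all real Jordan operator algebras.

We turn to projections. A unital completely contractive projection $P$ on an operator algebra is a conditional expectation for the product $P(xy)$ on its range \cite{BNp}. Blecher and Magajna \cite[Corollary 3.6]{BM} showed that this fails for contractive $P$. It is recovered in \cite[Theorems 4.10 and 4.12]{BN} when the kernel is densely spanned by real positive elements, and a Jordan version holds when the range is selfadjoint \cite{Bsur}. Our second theorem says what survives with no such assumption. For $x\in P(A)$ put
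$$d(x)=x^2-P(x^2).$$
A norm is {\em $2$-uniformly convex} if $\|\frac12(x+y)\|\le1-\kappa\|x-y\|^2$ on its unit ball, for some $\kappa>0$.

\begin{theorem}\label{main2}
Let $P$ be a bounded unital projection on a unital operator algebra $A$, and consider the following conditions.
\begin{itemize}
\item[(i)] In some equivalent norm, $A$ is a unital operator algebra and $\|P\|=1$.
\item[(ii)] For all $a\in A$ and $x\in P(A)$,
$$P(a\,d(x))=P(d(x)\,a)=P(a\,d(x)\,x)=P(x\,d(x)\,a)=0.$$
\end{itemize}
Then {\rm (i)} implies {\rm (ii)}. The converse holds if $P(A)$ has an equivalent $2$-uniformly convex norm, and in particular if $P$ has finite rank. It is false for general ranges.
\end{theorem}

So for such ranges, (ii) accounts for every algebraic consequence of contractivity. For instance, every bounded unital projection onto a finite dimensional Jordan subalgebra can be made contractive.

The paper is arranged as follows. Section 2 concerns generators of groups of isometries. In Section 3 we prove Theorem \ref{main1} and its sharpness. Section 4 establishes the identities in (ii), and deduces some results of Choi-Effros type with no positivity hypothesis on the kernel. The rest of Theorem \ref{main2} is proved in Section 5. Section 6 contains applications to symmetric and bicontractive projections.

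Our notation is that of \cite{BN}, and general facts may be found in \cite{BLM,BW}. Projections and ideals are complex linear unless we say otherwise. We write $\Delta(A)=A\cap A^*$, $JM(A)=\{x\in A^{**}:x\circ A\subset A\}$, and $L_ax=a\circ x$. The closed algebra and Jordan algebra generated by a set $X$ are ${\rm oa}(X)$ and ${\rm joa}(X)$. We will use the formula
\begin{equation}\label{xax}
xax=2x\circ(x\circ a)-x^2\circ a.
\end{equation}
An approximately unital Jordan operator algebra $B$ contains a contractive approximate identity (cai) for any $C^*$-algebra $D$ which it generates. Its bidual $B^{\perp\perp}$ is a Jordan subalgebra of $D^{**}$ containing the identity. An element $a$ is {\em real positive} if $a+a^*\ge0$, and a map is real positive if it preserves such elements. A unital linear map between unital Jordan operator algebras is real positive exactly when it is contractive \cite[Lemma 2.1 and Corollary 2.2]{BN}.

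A {\em norming pair} for a complex Banach space $X$ is a pair $(x,\varphi)\in X\times X^*$ with $\|x\|=\|\varphi\|=\varphi(x)=1$. We will often apply {\em Harris's theorem} \cite[Theorem 1]{Har}: a continuous homogeneous complex polynomial $F:X\to X$ is zero if $\varphi(F(x))=0$ for all norming pairs. If $(x,\varphi)$ is a norming pair for a unital Jordan operator algebra $A$, then $\varphi=\langle\rho(\cdot)\xi,\eta\rangle$ for a unital $*$-representation $\rho$ of a generated $C^*$-algebra and unit vectors $\xi,\eta$. Necessarily $\rho(x)\xi=\eta$ and $\rho(x)^*\eta=\xi$, whence
\begin{equation}\label{tang}
\varphi(xa^*x)=\overline{\varphi(a)},\qquad a\in\Delta(A).
\end{equation}
This expresses the tangency to the sphere of the vector fields $a-xa^*x$ used in \cite{AS}. Notice that the functionals $\re\varphi$ are just the supporting functionals of the underlying real Banach space.

\section{Some results on skew operators}

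A bounded real linear operator $S$ on a complex Banach space $X$ is {\em skew} if $e^{tS}$ is an isometry for all real $t$. A complex linear $H$ is {\em Hermitian} if $iH$ is skew. The following facts are standard (see \cite{Ros}, or \cite[Section 2]{En}). The skew operators form a closed real Lie algebra, stable under conjugation by surjective real linear isometries. If $S$ is skew then $\re\varphi(Sx)=0$ for all norming pairs. Conversely, it suffices to have one such $\varphi$ for each unit vector $x$, since then $(1-tS)^{-1}$ is contractive for small real $t$. A nilpotent skew operator is zero, because a bounded polynomial is constant.

Conjugating by the scalar $i$ shows that the complex linear and conjugate linear parts of a skew operator are skew. Conjugating by $e^{i\pi/4}$ shows that $iS$ is skew whenever $S$ is skew and conjugate linear.

\begin{lemma}\label{skew}
Let $S$ be a skew operator on a unital Jordan operator algebra $A$. Then $S(\Delta(A))\subset\Delta(A)$. If $S$ is conjugate linear then it vanishes on $\Delta(A)$. If $S$ is complex linear then $S-L_{S1}$ is a Jordan derivation.
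\end{lemma}

\begin{proof}
Suppose that $S$ is conjugate linear. As $iS$ is also skew, $\varphi(Sx)=0$ for all norming pairs. A unitary $u\in\Delta(A)$ is normed by $\langle\,\cdot\,\xi,u\xi\rangle$ for every unit vector $\xi$, so $u^*S(u)=0$. The unitaries span $\Delta(A)$, and so $S$ vanishes there.

Suppose that $S$ is complex linear. Testing against states shows that $k=S1$ is skew-adjoint. Thus $L_k$ is skew, since $e^{tL_k}x=e^{tk/2}xe^{tk/2}$. The maps $e^{t(S-L_k)}$ are unital linear isometries. They therefore preserve selfadjoint elements, and are Jordan automorphisms by the Arazy-Solel theorem. Differentiating gives the assertions in this case. A general $S$ is a sum of operators of the two types.
\end{proof}

Let $J$ be a skew operator on $X$ with $J^2=-1$. Write $J=iH+S$, with $H$ Hermitian and $S$ skew and conjugate linear. Then $\|H\|\le1$. Separating the two parts of $J^2$ gives, as in \cite[Proposition 2.7]{En},
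\begin{equation}\label{HS}
HS=SH,\qquad S^2=H^2-1.
\end{equation}
We next show that in the bidual $J$ can be rotated into a complex linear operator. We use the same letter for an operator and its bitranspose.

\begin{lemma}\label{rot}
For $-1<c<1$ there are a contractive projection $E_c$ and a conjugate linear skew operator $G_c$ on $X^{**}$ with the following properties.
\begin{itemize}
\item[(1)] The isometry $R_c=e^{G_c/2}$ satisfies $R_cJR_c^{-1}=i(2E_c-1)$.
\item[(2)] $E_c$ and $G_c$ commute with each other, and with the bitranspose of any bounded complex linear operator on $X$ which commutes with $J$.
\item[(3)] In $X^{**}$, the ranges of $G_c$, $1-E_c$ and $E_c$ lie in those of $S$, $1-H$ and $1+H$ respectively.
\item[(4)] $\|E_c(1-H)\|\le1-c$ and $\|(1-E_c)(1+H)\|\le1+c$.
\end{itemize}
\end{lemma}

\begin{proof}
If a Hermitian $K$ commutes with a conjugate linear skew $S'$, then $[iK,S']=2iKS'$, so $KS'$ is skew. If $S',S''$ are commuting conjugate linear skew operators, then $[iS',S'']=2iS'S''$, so $S'S''$ is Hermitian. Hence each $H^nS$ is skew, and each $H^nS^2=H^{n+2}-H^n$ is Hermitian. So all powers of $H$ are Hermitian. By the Vidav-Palmer theorem \cite{BD}, the closed unital algebra generated by $H$ is isometrically $C(\sigma)$, where $\sigma\subset[-1,1]$ and $H$ is the coordinate function.

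For $x\in X$ and $\varphi\in X^*$ let $\mu_{x,\varphi}$ be the measure representing $g\mapsto\varphi(g(H)x)$. For a bounded Borel function $f$ define $f\cdot\varphi\in X^*$ by $(f\cdot\varphi)(x)=\int f\,d\mu_{x,\varphi}$, and let $f(H)$ be the adjoint of $\varphi\mapsto f\cdot\varphi$. We have $\mu_{x,f\cdot\varphi}=f\mu_{x,\varphi}$, so this is a contractive homomorphism into $B(X^{**})$ which extends the continuous calculus. If $f$ is real then $f(H)$ is Hermitian. It also commutes with the bitranspose of any real linear $K$ commuting with $H$, because $\re\mu_{Kx,\varphi}=\re\mu_{x,\varphi'}$ when $\re\varphi'=\re\varphi\circ K$.

Let $E_c=\chi_{[c,1]}(H)$. Put $\gamma(t)=\arccos t$ for $t\ge c$, and $\gamma(t)=\arccos t-\pi$ for $t<c$. The function $f(t)=\gamma(t)/\sqrt{1-t^2}$, with $f(\pm1)=\pm1$, is bounded. By the first paragraph $G_c=-if(H)S$ is skew, and (2)--(4) are clear. By (\ref{HS}) we have $G_c^2=-\gamma(H)^2$, so that
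$$e^{G_c}=\cos\gamma(H)+\frac{\sin\gamma}{\gamma}(H)\,G_c=(2E_c-1)(H-iS).$$
Thus $J=i(2E_c-1)R_c^2$. Since $R_ci=iR_c^{-1}$, we obtain (1).
\end{proof}

\section{Banach-Stone theorems}

We will use Dang's theorem that a surjective real linear isometry between $JB^*$-algebras preserves the triple product, which for us is $\frac12(xy^*z+zy^*x)$ (see \cite[Section 3]{Dang}, or \cite{FMP}).

\begin{lemma}\label{diag}
Let $T:A\to B$ be a surjective real linear isometry between unital Jordan operator algebras. Then $T(\Delta(A))=\Delta(B)$, and $T(1)$ is unitary. If $T(1)=1$ then $T$ is a real Jordan $*$-isomorphism on $\Delta(A)$, and $T(p\circ x)=T(p)\circ T(x)$ for all $x\in A$ and all orthogonal projections $p\in A$.
\end{lemma}

\begin{proof}
Put $v=T(1)$ and $Y=T(\Delta(A))$. The operator $T^{-1}iT$ is skew, so $Y$ is a complex subspace by Lemma \ref{skew}. An element of $A$ which is annihilated by all real supporting functionals at $1$ is skew-adjoint. Hence an element of $B$ which is annihilated by all real supporting functionals at $v$ lies in $Y$. By (\ref{tang}), this applies to $b-vb^*v$ for $b\in\Delta(B)$. Replacing $b$ by $ib$, we see that $b+vb^*v\in Y$ too. Thus $\Delta(B)\subset Y$, and equality follows on considering $T^{-1}$. Dang's theorem now gives $\frac12(vv^*+v^*v)=1$, so that $v$ is unitary. It also gives the assertion about Jordan $*$-isomorphisms.

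Suppose that $T(1)=1$, and put $q=1-p$. A contraction $x$ lies in $pAp$ if and only if $\|q\pm x\|\le1$. So $T(pAp)=T(p)BT(p)$, and likewise for $q$. A functional $\varphi$ which norms a unit vector of $pAp$ satisfies $\varphi(x)=\varphi(pxp)$, as one sees from its vector form. Hence $pxp=0$ if and only if $\re\varphi(x)=0$ for all such $\varphi$. It follows that $T$ carries $\{x:pxp=qxq=0\}$ onto the corresponding space for $T(p)$. Thus $T$ matches the three eigenspaces of $L_p$ with those of $L_{T(p)}$.
\end{proof}

Until the end of Theorem \ref{unital}, $T$ is as in the lemma and $T(1)=1$. We use it to put a second structure on $A$:
$$J=T^{-1}iT,\qquad x\bullet y=T^{-1}(Tx\circ Ty).$$
The element $J1$ is skew-adjoint with square $-1$. So $J1=i(p-q)$ for orthogonal projections $p$ and $q=1-p$. By Lemma \ref{diag}, multiplication by $p$ is the same operator $L$ for both products, and so $L$ commutes with $i$ and $J$. Its eigenspaces for $1,\frac12,0$ are
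$$pAp,\qquad V=\{x\in A:pxp=qxq=0\},\qquad qAq.$$
We have $Jp=LJ1=ip$ and $Jq=-iq$. Thus $i1=J(p-q)$, and the two structures play symmetric roles.

\begin{proposition}\label{comm}
Suppose that $J=i(2E-1)$ for a projection $E$ on $A$. Put
$$N_p=(1-E)(pAp),\qquad N_q=E(qAq),\qquad N=N_p\oplus V\oplus N_q.$$
For each of the two products, $N$ is an ideal which is annihilated by $N_p+N_q$. Also $x\circ y-x\bullet y\in N$ for all $x,y\in A$.
\end{proposition}

\begin{proof}
By Lemma \ref{skew}, $J-L_{J1}=2i(E-L)$ is a derivation for $\circ$. So $\delta=E-L$ is a derivation for $\circ$. Since $i=J(2E-1)$, by symmetry it is also one for $\bullet$. As $E$ and $L$ commute, $A$ is the direct sum of the eigenspaces of $\delta$, namely
$$A_{-1}=N_p,\quad A_{-1/2}=(1-E)V,\quad A_{1/2}=EV,\quad A_1=N_q,$$
and $A_0=E(pAp)\oplus(1-E)(qAq)$. Both products map $A_s\times A_t$ into $A_{s+t}$. So it is enough to prove that they agree on $A_0$, and vanish on $A_s\times A_t$ when $s>0>t$.

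Put
$$\{x,y\}=\tfrac12(xpy+ypx)=Lx\circ y+x\circ Ly-L(x\circ y),$$
and define $\{x,y\}'$ in the same way from $\bullet$. A direct computation gives $L\{x,y\}=\{Lx,y\}+\{x,Ly\}-\{x,y\}$. Since $\delta$ is a derivation of this bracket, the same formula holds for $E=L+\delta$. Hence, for $z\in\Ran E$ and $w\in\Ker E$,
$$\{z,z\}\in\Ran E,\qquad\{z,w\}\in\Ker E,\qquad\{w,w\}=0.$$
All of this is also true for the primed bracket. Apply (\ref{tang}) in both structures, with $a=p$ and with $a=ip=Jp$. For every norming pair $(x,\varphi)$ we obtain
\begin{equation}\label{two}
\re\varphi(\{x,x\}-\{x,x\}')=0=\re\varphi(i\{x,x\}-J\{x,x\}').
\end{equation}
On $\Ran E$ we have $J=i$, so $\{z,z\}-\{z,z\}'$ is a complex quadratic polynomial on that space. By (\ref{two}) and Harris's theorem,
\begin{equation}\label{zz}
\{z,z\}=\{z,z\}',\qquad z\in\Ran E.
\end{equation}

Fix $z\in A_{1/2}$, and define $Mw=\{z,w\}-\{z,w\}'$ on $\Ker E$. Let $\|w\|=1$, and for $t>0$ let $\varphi_t$ norm $(w+tz)/\|w+tz\|$. By (\ref{two}) and (\ref{zz}) we have $\re\varphi_t(Mw)=0$. A weak* cluster point $\varphi$ as $t\to0$ norms $w$, and $\re\varphi(Mw)=0$. So $M$ is skew. But $M$ lowers the eigenvalues of $L$ by $\frac12$, and so it is nilpotent. Hence $M=0$. Applying this to $iz=Jz$ as well gives $i\{z,w\}=J\{z,w\}'=-i\{z,w\}$. Therefore
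\begin{equation}\label{zw}
\{z,w\}=\{z,w\}'=0,\qquad z\in A_{1/2},\ w\in\Ker E.
\end{equation}

Replacing $T$ by $T(\cdot)^*$ leaves $\bullet$ unchanged, and replaces $J,E,p$ by $-J,1-E,q$. So the two brackets formed with $q$ agree on $\Ker E$, and vanish on $A_{-1/2}\times\Ran E$. Each product is the sum of its $p$-bracket and its $q$-bracket. The $p$-bracket vanishes if one variable is in $qAq$, and the $q$-bracket vanishes if one variable is in $pAp$. The two required statements now follow from (\ref{zz}), (\ref{zw}) and their analogues for $q$.
\end{proof}

In general write $J=iH+S$ as in Section 2. Both $H$ and $S$ commute with $L$.

\begin{theorem}\label{unital}
Put $I_p=\overline{(1-H)(pAp)}$, $I_q=\overline{(1+H)(qAq)}$, and $I=I_p\oplus V\oplus I_q$. Then $I$ is invariant under $i$ and $J$, and is a closed ideal of cube zero for each of the two products. Also $x\circ y-x\bullet y\in I$ for all $x,y\in A$.
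\end{theorem}

\begin{proof}
Clearly $I$ is closed, and invariant under $i$, $H$ and $S$. It contains the range of $S^2=H^2-1$. So $S$ induces a nilpotent skew operator on $A/I$, and therefore $S(A)\subset I$.

Pass to $T^{**}$, and take $E_c,R_c$ from Lemma \ref{rot}. By Lemma \ref{skew}, $R_c$ fixes $\Delta(A^{**})$. So $T^{**}R_c^{-1}$ is a unital isometry. It gives the same projection $p$, the complex structure $i(2E_c-1)$, and the product $\bullet_c$ determined by
$$R_cx\bullet_cR_cy=R_c(x\bullet y).$$
Let $N^c=N^c_p\oplus V^{\perp\perp}\oplus N^c_q$ be the ideal which Proposition \ref{comm} associates with it. Each summand is mapped onto itself by $R_c$. Hence $N^c$ is an ideal annihilated by $N^c_p+N^c_q$ for $\bullet$, as well as for $\circ$. By Lemma \ref{rot} (3) we have $N^c\subset I^{\perp\perp}$.

By Lemma \ref{rot} (4), any $x\in I_p$ is the norm limit of $(1-E_c)x\in N^c_p$ as $c\to1$. Similarly any $x\in I_q$ is the norm limit of $E_cx\in N^c_q$ as $c\to-1$. Also $V\subset N^c$. It follows that $A\circ I\subset I^{\perp\perp}\cap A=I$, and that $(I_p+I_q)\circ I=0$. Since
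$$V\circ V\subset I\cap(pAp+qAq)=I_p+I_q,$$
the ideal $I$ has cube zero. The same argument applies to $\bullet$.

Finally, $I^{\perp\perp}$ is an ideal for $\circ$ containing $S(A^{**})$, and hence containing the range of $R_c-1$. Modulo this ideal we have
$$x\bullet y\equiv R_cx\bullet_cR_cy\equiv R_cx\circ R_cy\equiv x\circ y.$$
If $x,y\in A$ then the difference of the two ends lies in $I^{\perp\perp}\cap A=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $T(0)=0$, so that $T$ is real linear by the Mazur-Ulam theorem. By Lemma \ref{diag}, $u=T^{**}(1)$ is a unitary in $\Delta(B^{**})$. We show first that $u\in M(D)$.

Let $A^1=A+\Cdb1\subset A^{**}$, and let $a\in A$ be a contraction. If $f$ is the identity of the subalgebra $A^{\perp\perp}$ of $(A^1)^{**}$, then $\|a\pm(1-f)\|\le1$. In $A^1\oplus^\infty A^1$, the distance from $(a+1,a-1)$ to $Z=\{(e,-e):e\in A\}$ equals its distance to $Z^{\perp\perp}$. So for $\epsilon>0$ there is an $e\in A$ with $\|a\pm(1-e)\|\le1+\epsilon$. Applying $T^{**}$, for each contraction $b\in B$ there is a $b'\in B$ with $\|b\pm(u-b')\|\le1+\epsilon$. Then $b^*b+(u-b')^*(u-b')\le(1+\epsilon)^2$, whence
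$$\|uy-b'y\|^2\le\|(1+\epsilon)^2y^*y-(by)^*(by)\|,\qquad y\in D.$$
Let $b$ run through a cai for $D$, and let $\epsilon\to0$. We get $uy\in D$, and similarly $yu\in D$.

For $b\in B$ the elements $u\circ b$, $u^*\circ b$ and $bu^*b$ now lie in $B^{\perp\perp}\cap D=B$. So $u\in\Delta(JM(B))$, and $C=Bu^*$ is a Jordan subalgebra of $D$. If $B$ is associative then in the same way $Bu+Bu^*\subset B$, which gives (3).

Put $\pi=T(\cdot)u^*$. Then $\pi^{**}$ is a unital real linear isometry onto the unital Jordan operator algebra $B^{**}u^*$. Apply Theorem \ref{unital} to $\pi^{**}$, and let $I$ be the intersection of the resulting ideal with $A$. As $A$ is stable under $i$, $J$ and both products, $I$ has the stated properties.

If $T$ is complex linear then $p=1$ and $H=1$, so $I=0$. If $I\ne0$ then it contains an $x\ne0$ with $x\circ I=0$, and $xAx=0$ by (\ref{xax}). In this case $C$ is degenerate too, and hence so is $B$, since $u^*Bu^*=B$. This proves (1).

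If $I=0$ then $\pi^{**}$ is multiplicative, by separate weak* continuity. So $Jx=(J1)\circ x$ on $A^{**}$, which forces $V=0$. Also $p\circ x=\frac12(x-iJx)\in A$ for $x\in A$. Thus $A=pAp\oplus qAq$, and $J=\pm i$ on the two summands. This proves (2).
\end{proof}

{\bf Remarks.} 1) \ The exponent three is sharp. On the upper triangular $3\times3$ matrices let $T$ conjugate the $(1,1)$ and $(3,3)$ entries. For each $x$, the matrix $T(x)$ is obtained by multiplying the first column and the last row by unimodular scalars. So $T$ is a unital real linear isometry. We have
$$T(ie_{11}\circ e_{12})-T(ie_{11})\circ T(e_{12})=ie_{12},$$
and similarly $ie_{23}$ arises from $ie_{33}$ and $e_{23}$. Since $e_{12}\circ e_{23}\ne0$, the map $T$ is not multiplicative modulo any Jordan ideal of square zero.

\smallskip

2) \ Isometric operator algebras need not be isomorphic as real Jordan algebras by any map. Let $U\subset C({\mathbb T})$ be the disk algebra, let $U^\star$ consist of the conjugates of its elements, and put
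$$A=\begin{bmatrix}U&C({\mathbb T})\\0&U\end{bmatrix},\qquad B=\begin{bmatrix}U^\star&C({\mathbb T})\\0&U\end{bmatrix}.$$
Conjugating the $(1,1)$ entry is a unital real linear isometry of $A$ onto $B$. The set of $z$ for which $L_z$ commutes with every $L_x$ is a Jordan invariant, and $[L_z,L_x]y=\frac14[[z,x],y]$. Taking $y=e_{11}$ and $x=e_{11},e_{12}$, one finds that this set is $U\cdot1$ for $A$, and $\Cdb1$ for $B$.

\section{Contractive projections}

The identities in Theorem \ref{main2} come from the following standard dilation argument, combined with Harris's theorem.

\begin{lemma}\label{dil}
Let $\Phi:A\to B(K)$ be a unital contraction on a unital Jordan operator algebra, and let $\|x\|\le1$. Suppose that $\Phi(x)\xi=\eta$ for unit vectors $\xi,\eta$. Then $\Phi(x^{n+1})\xi=\Phi(x^n)\eta$ and $\Phi(x^{n+1})^*\eta=\Phi(x^n)^*\xi$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By von Neumann's inequality, $f\mapsto\Phi(f(x))$ is a unital contraction on the disk algebra. It extends to a positive, hence completely positive, map on $C({\mathbb T})$ (see \cite{Pau}). So $\Phi(x^n)=W^*U^nW$ for $n\ge0$, with $U$ unitary and $W$ an isometry. Since $\langle UW\xi,W\eta\rangle=1$, we have $UW\xi=W\eta$ and $U^*W\eta=W\xi$. Both formulas follow.
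\end{proof}

For a bounded unital projection $P$ on a unital operator algebra $A$ put
$$\cL=\{b\in A:P(Ab)=0\},\qquad\cR=\{b\in A:P(bA)=0\}.$$
These are a closed left ideal and a closed right ideal, both contained in $\Ker P$.

\begin{theorem}\label{ident}
Let $P$ be a real positive contractive projection on an approximately unital Jordan operator algebra $A$. Then $P(a\circ d(x))=0$ for $a\in A$ and $x\in P(A)$. If $A$ is an operator algebra then the identities in Theorem {\rm \ref{main2} (ii)} hold.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.3]{BN}, $P$ extends to a unital contractive projection on a unitization, so we may assume that $P$ is unital. Let $(x,\varphi)$ be a norming pair for $P(A)$, and put $y=P(x^2)$. Write $\varphi\circ P=\langle\rho(\cdot)\xi,\eta\rangle$ as in the introduction. Lemma \ref{dil}, applied to $\rho\circ P$, gives
$$\rho(d(x))\xi=\rho(d(x))^*\eta=0,\qquad\rho(yx-P(x^3))\xi=\rho(xy-P(x^3))^*\eta=0.$$
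So $\varphi(P(a\circ d(x)))=0$ for each fixed $a$, and Harris's theorem yields the first assertion. If $A$ is associative, the same reasoning gives, for all $x\in P(A)$,
$$d(x)\in\cL\cap\cR,\qquad yx-P(x^3)\in\cL,\qquad xy-P(x^3)\in\cR.$$
Polarizing the first relation, we have modulo $\cL$ that
$$x\circ y\equiv P(x\circ y)=P(x^3)\equiv yx.$$
Hence $yx\equiv xy\equiv x^3$, that is, $d(x)x\in\cL$. Symmetrically $xd(x)\in\cR$.
\end{proof}

This proves that (i) implies (ii) in Theorem \ref{main2}. It also gives the conclusion of the Choi-Effros theorem in several situations.

\begin{corollary}\label{ce}
Let $P$ be a real positive contractive projection on an approximately unital operator algebra $A$, with range $X$.
\begin{itemize}
\item[(1)] Suppose that the elements of $X$ commute, or that $P(x\circ a)=P(x\circ P(a))$ for $x\in X$, $a\in A$. Then $X$ with product $P(x\circ y)$ is isometrically a Jordan operator algebra.
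\item[(2)] If $A$ and $P$ are unital and ${\rm id}_{M_2}\otimes P$ is contractive, then $X$ with product $P(xy)$ is isometrically an operator algebra.
\end{itemize}
\end{corollary}

\begin{proof}
Quotients of operator algebras by closed ideals are operator algebras \cite[Proposition 2.3.4]{BLM}.

(1) Let $Z$ be the closed ideal of ${\rm oa}(X)$ generated by the elements $d(x)$. We claim that $P$ annihilates each $a\,d(x)x_1\cdots x_n$, where $a\in A+\Cdb1$ and $x_j\in X$. In the commutative case this is immediate from Theorem \ref{ident}. In the other case it follows by induction on $n$, since $P(bx_n)=-P(x_nb)$ if $P(b)=0$. So $P(Z)=0$, and the quotient map onto ${\rm oa}(X)/Z$ is isometric on $X$. It takes $P(x^2)$ to the square of the image of $x$.

(2) Apply Theorem \ref{ident} to $e_{12}\otimes x+e_{21}\otimes y$. We get $xy-P(xy)\in\cL\cap\cR$ for $x,y\in X$. By induction on the length of a product, $b-P(b)\in\cL\cap\cR$ for all $b\in{\rm oa}(X)$. So $Z=\Ker P\cap{\rm oa}(X)$ is an ideal in ${\rm oa}(X)$, and $X\cong{\rm oa}(X)/Z$ isometrically.
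\end{proof}

For the converse in Theorem \ref{main2} we need an algebraic consequence of (ii).

\begin{lemma}\label{pow}
Let $P$ be a bounded unital projection satisfying Theorem {\rm \ref{main2} (ii)}. Let $x\in P(A)$, and let $f_1,\dots,f_k$ be power series with radius of convergence greater than $\|x\|$. Then
$$P(f_1(x))\cdots P(f_k(x))-(f_1\cdots f_k)(x)\in\cL\cap\cR.$$
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $\cL\cap\cR$. For $y\in P(A)$, condition (ii) gives $d(y)\equiv0$ and $[y,P(y^2)]=d(y)y-yd(y)\equiv0$. By polarization, for $y_j\in P(A)$,
\begin{equation}\label{pol}
y_1\circ y_2\equiv P(y_1\circ y_2),\qquad\sum_{\rm cyclic}[y_1,P(y_2\circ y_3)]\equiv0.
\end{equation}
Put $x_n=P(x^n)$. We show by induction on $n=j+l$ that $x_jx_l\equiv x_n\equiv x^n$. Let $n\ge2$ and $j,l\ge1$. By the inductive hypothesis $P(x_jx_l)=P(x_jx^l)=x_n$, so $x_j\circ x_l\equiv x_n$. Put $c_j=[x_j,x_{n-j}]=-c_{n-j}$. The second relation in (\ref{pol}) gives $c_{j+1}\equiv c_j+c_1$ for $1\le j\le n-2$. Thus $c_j\equiv jc_1$ and $-c_1\equiv(n-1)c_1$, so all $c_j\equiv0$. Hence $x_jx_l\equiv x_n$. Also $x^n-xx_{n-1}\in\cL$ and $x^n-x_{n-1}x\in\cR$, so $x^n\equiv x_n$.

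By linearity and continuity the lemma holds for $k\le2$. A longer product may be reduced from the right modulo $\cL$, and from the left modulo $\cR$.
\end{proof}

\section{Making a projection contractive}

\begin{proof}[Proof of the converse in Theorem \ref{main2}]
Put $X=P(A)$. Any $m\in A^*$ has the form $\langle\rho(\cdot)\xi,\eta'\rangle$, where $\rho$ is a unital contractive homomorphism into some $B(K)$ and $\|\xi\|,\|\eta'\|\le\|m\|^{1/2}$. By restricting to $\overline{\rho(A)\xi}$, and then compressing to $\overline{\rho(A)^*\eta'}$, we may assume that $\rho(A)\xi$ and $\rho(A)^*\eta'$ are dense in $K$. We will enlarge the norm of $A$ using such representations, after a change of inner product.

If $X=\Cdb1$ then $P=m(\cdot)1$. Choose an equivalent inner product in which $\xi$ is a unit vector orthogonal to $\{\eta'\}^\perp$. Then $m$ becomes a vector state, and the norm $\max\{\|a\|,\|\rho(a)\|\}$ works.

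Otherwise, fix $\tau\in X^*$ with $\tau(1)=1$, and an equivalent $2$-uniformly convex norm $|\cdot|$ on $X_0=\Ker\tau$. Let $\epsilon>0$ be small. Constants in the $O$-notation depend only on $A$, $P$, $\tau$ and $|\cdot|$. The map
$$g(y)=P((1-y)^{-1})$$
is holomorphic near $0$ in $X$, with $g(0)=1$ and $g'(0)={\rm id}$. In Steps 1--3 we fix $x\in X_0$ with $|x|=\epsilon$. For $|\lambda|=1$ we put $z_\lambda=1-\lambda x$ and $w_\lambda=g(\lambda x)$, and we omit the subscript when $\lambda=1$.

\smallskip

{\em Step 1: Two functionals.} Choose $\varphi\in X_0^*$ with $\varphi(x)=1$ and $|\varphi(y)|\le|y|/\epsilon$. Since $\tau(P(x^2))=O(\epsilon^2)$, the equation
$$\alpha=\tau(P(x^2))\bar\alpha+\varphi\big(P(x^2)-\tau(P(x^2))1\big)$$
has a solution $\alpha=O(\epsilon)$. Extend $\varphi$ to $X$ by $\varphi(1)=\bar\alpha$, so that $\varphi(P(x^2))=\alpha$. For $a\in A$ define
$$\psi(a)=-\varphi\big(P(zP(a)z)\big),\qquad m(a)=-\psi(waw).$$
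Then $\psi=\psi\circ P$ and $\|m\|=O(1/\epsilon)$. Lemma \ref{pow} gives
\begin{equation}\label{m1}
m(zaz)=-\psi(a),\qquad m(aw_\lambda z_\lambda)=m(a)=m(z_\lambda w_\lambda a).
\end{equation}
It also gives $g'(x)h=P(z^{-1}hz^{-1})=P(whw)$ for $h\in X$, and, for small $y\in X$,
$$P((1-y)g(y)a)=P(a),\qquad P(g(y)(1-\lambda y)g(\lambda y)a)=P(g(y)a).$$
Differentiate these at $y=x$ in the direction $h$, taking $a=z$ in the first and $a=z_\lambda w$ in the second. After simplifying with Lemma \ref{pow} we obtain
$$P\big(z\,(g'(x)h)\,z\big)=h,\qquad P\big(wz_\lambda\,(g'(\lambda x)h)\,z_\lambda w\big)=P(whw).$$
Consequently
\begin{equation}\label{m2}
m(h)=\varphi(h)=m\big(z_\lambda\,(g'(\lambda x)h)\,z_\lambda\big),\qquad h\in X.
\end{equation}
So $m(1)=\bar\alpha$ and $m(x)=1$. Since $m(z^2)=-\psi(1)=\varphi(P(z^2))$, we also have $m(x^2)=\alpha$.

\smallskip

{\em Step 2: A representation.} Write $m=\langle\rho(\cdot)\xi,\eta'\rangle$ as in the first paragraph, and put $\eta=\rho(x)\xi$ and $\xi'=\rho(x)^*\eta'$. Then $\xi,\eta'$ have norm $O(\epsilon^{-1/2})$, while $\eta,\xi'$ have norm $O(\epsilon^{1/2})$. Also
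$$\langle\xi,\xi'\rangle=\langle\eta,\eta'\rangle=1,\qquad\langle\xi,\eta'\rangle=\bar\alpha,\qquad\langle\eta,\xi'\rangle=\alpha.$$
So each $k\in K$ is uniquely $s\xi+t\eta+k_1$ with $k_1\perp\xi',\eta'$. Indeed
$$(1-|\alpha|^2)s=\langle k,\xi'\rangle-\alpha\langle k,\eta'\rangle,\qquad t=\langle k,\eta'\rangle-\bar\alpha s.$$
Hence $s=O(\epsilon^{1/2}\|k\|)$, $t=O(\epsilon^{-1/2}\|k\|)$ and $\|k_1\|=O(\|k\|)$. Define an equivalent inner product on $K$ by
$$(k,k)=\|k\|_*^2=|s|^2+|t|^2+2\re(\bar\alpha s\bar t)+\|k_1\|^2.$$
Then $\xi,\eta$ are unit vectors, $(k,\xi)=\langle k,\xi'\rangle$ and $(k,\eta)=\langle k,\eta'\rangle$. Let $\pi=\pi_x$ be $\rho$, regarded as acting on the new Hilbert space. We have
$$m=(\pi(\cdot)\xi,\eta),\qquad\pi(x)\xi=\eta,\qquad\pi(x)^*\eta=\xi.$$
Since $k-(k,\eta)\eta=s(\xi-\bar\alpha\eta)+k_1$ and $k-(k,\xi)\xi=t(\eta-\alpha\xi)+k_1$, we get
$$\|k-(k,\eta)\eta\|_*=O(\|k\|),\qquad\|k-(k,\xi)\xi\|=O(\|k\|_*).$$
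Suppose that $\|k\|_*\le1$ and $\|a\|\le1$. The second estimate gives $\|k\|=O(\epsilon^{-1/2})$ and $\langle\rho(a)k,\eta'\rangle=m(a)(k,\xi)+O(\epsilon^{-1/2})$. Now apply the first estimate to $\rho(a)k$. Writing $\eta\otimes\xi=(\cdot,\xi)\eta$, we conclude that
\begin{equation}\label{est}
\|\pi(a)-m(a)\,\eta\otimes\xi\|=O(\epsilon^{-1/2}\|a\|),\qquad\|\pi\|=O(1/\epsilon).
\end{equation}

\smallskip

{\em Step 3: If $y\in X_0$ and $|y|\le\epsilon$, then $M=\pi(g(y))+\pi(g(y))^*-1\ge0$.} Write $\varphi(y)=(1-\beta)\lambda$, with $0\le\beta\le1$ and $|\lambda|=1$, and put $h=y-\lambda x$. Then $\varphi(h)=-\beta\lambda$. Uniform convexity gives
$$1-\tfrac{\beta}{2}=\varphi\big(\tfrac12(x+\bar\lambda y)\big)\le1-\kappa|h|^2/\epsilon^2,$$
so that $\|h\|^2=O(\epsilon^2\beta)$.

Put $\zeta=\xi-\lambda\eta$ and $\omega=\xi+\lambda\eta$. Since $g(y)=1+y+O(\epsilon^2)$, it follows from (\ref{est}) that
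$$M=1+\tfrac{1-\beta}{2}(\omega\otimes\omega-\zeta\otimes\zeta)+O(\epsilon^{1/2}).$$
As $\|\zeta\|_*^2=2+O(\epsilon)$, we see that $M\ge\beta-O(\epsilon^{1/2})$. So we may assume that $\beta\le\epsilon^{1/4}$. We also see that the compression of $M$ to $\zeta^\perp$ is at least $\frac12$.

We have $\zeta=\pi(z_\lambda)\xi=-\lambda\pi(z_\lambda)^*\eta$, and so
\begin{equation}\label{zeta}
(\pi(a)\zeta,\zeta)=-\bar\lambda\,m(z_\lambda az_\lambda),\qquad a\in A.
\end{equation}
By (\ref{m1}) and the density of $\rho(A)^*\eta'$ and $\rho(A)\xi$, we have $\pi(w_\lambda z_\lambda)\xi=\xi$ and $\pi(z_\lambda w_\lambda)^*\eta=\eta$. That is, $\pi(w_\lambda)\zeta=\xi$ and $\pi(w_\lambda)^*\zeta=-\lambda\eta$. Therefore
\begin{equation}\label{null}
(\pi(w_\lambda)+\pi(w_\lambda)^*-1)\zeta=0.
\end{equation}
Thus $M\zeta=(Y+Y^*)\zeta$, where $Y=\pi(g(y)-w_\lambda)$. Now
$$g(y)-w_\lambda=g'(\lambda x)h+O(\|h\|^2)=h+O(\epsilon\|h\|).$$
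The first expansion, with (\ref{m2}), (\ref{est}) and (\ref{zeta}), gives $(M\zeta,\zeta)=2\beta+O(\epsilon\beta)\ge\beta$. The second, with (\ref{est}), gives $\|Y\|=O(\beta+\sqrt{\epsilon\beta})$. So $\|M\zeta\|_*^2=O(\epsilon^{1/4}\beta)\le\beta/2$. For $k\perp\zeta$ and $s\in\Cdb$ we obtain
$$(M(s\zeta+k),s\zeta+k)\ge\beta|s|^2-\sqrt{2\beta}\,|s|\,\|k\|_*+\tfrac12\|k\|_*^2\ge0.$$

\smallskip

{\em Step 4: The new norm.} The map $F(y)=g(y)-\tau(g(y))1$, defined near $0$ in $X_0$, has $F(0)=0$ and $F'(0)={\rm id}$. So it has a continuous inverse on a ball of $X_0$, with $|F^{-1}(v)|\ge|v|/2$. If $\epsilon$ is small then, by the intermediate value theorem, each ray from $0$ in $X_0$ contains a nonzero point $F(x)$ with $|x|=\epsilon$. Hence every element of $X$ has the form
\begin{equation}\label{form}
\mu1+s\big(g(x)-\tfrac12\big),\qquad\mu\in\Cdb,\ s\ge0,\ x\in X_0,\ |x|=\epsilon.
\end{equation}
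Fix $\epsilon$ small enough for all of the above. Give $A$ the norm from the direct sum of its given representation and all the $\pi_x$. By (\ref{est}) this is an equivalent unital operator algebra norm. Each $g(x)-\frac12$ in (\ref{form}) is real positive for it, by Step 3 and because $\|g(x)-1\|=O(\epsilon)$ in the old norm.

Let $a$ be real positive for the new norm, and write $P(a)$ in the form (\ref{form}). Take the $\psi$ and $\pi$ belonging to this $x$, and $\lambda=1$. By (\ref{m1}) and (\ref{zeta}) we have $\psi=(\pi(\cdot)\zeta,\zeta)$. So by (\ref{null}),
$$0\le\re\psi(a)=\re\psi(P(a))=\|\zeta\|_*^2\,\re\mu.$$
Hence $P(a)$ is real positive. Being unital and real positive, $P$ is contractive in the new norm.
\end{proof}

If the range of $P$ is a subalgebra then (ii) holds trivially. So the next result completes the proof of Theorem \ref{main2}.

\begin{proposition}
There is a bounded unital projection from a unital operator algebra onto a subalgebra which is not contractive in any equivalent unital operator algebra norm.
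\end{proposition}

\begin{proof}
Let $Y={\mathcal K}(\ell^2)\oplus\ell^2\oplus\Cdb$. For $c\in\ell^2$ define $T_c$ on $Y$ by $T_c(k,h,t)=(0,kc,\sum_jh_jc_j)$. Let $A$ be the unitization of $Y\oplus\ell^2\oplus Y$, with product
$$(y,c,y')(y_1,c_1,y_1')=(0,0,T_{c_1}y).$$
For $f$ in the unit ball of $Y^*$, send $(y,c,y')$ to
$$\begin{bmatrix}0&f(y)\\0&0\end{bmatrix}\oplus\begin{bmatrix}0&f(T_{(\cdot)}y)&f(y')\\0&0&c\\0&0&0\end{bmatrix},$$
where the second matrix acts on $\Cdb\oplus\ell^2\oplus\Cdb$. The direct sum of these homomorphisms identifies $A$ bicontinuously with a unital operator algebra. Let $P$ be the unital projection with $P(y,c,y')=(y+y',0,0)$. Its range $X=\Cdb1\oplus Y$ is a subalgebra.

Suppose that $P$ is contractive in an equivalent unital operator algebra norm. Given $\varphi\in X^*$, write $\varphi\circ P=\langle\rho(\cdot)\xi,\eta\rangle$ with $\rho$ contractive, $\|\xi\|=1$ and $\|\eta\|=\|\varphi\|$. Identify $c$ with $(0,c,0)$. By the parallelogram law for $\xi\pm\rho(c)\xi$, one of the two functionals $x\mapsto\varphi(P(x(1\pm c)))$ on $X$ has norm at most $(1+\|c\|^2)^{1/2}\|\varphi\|$. On $Y$ these functionals are $\varphi\circ(1\pm T_c)$.

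Start with a $\varphi$ such that $\varphi(k,h,t)=t$, and apply this with $c=e_j/\sqrt n$ for $j=1,\dots,n$ in turn. We obtain signs $s_j$ for which the functional
$$k\mapsto\frac1n\sum_{j<l\le n}s_js_l\,k_{jl}$$
on ${\mathcal K}(\ell^2)$ has norm bounded independently of $n$. But this norm is $1/n$ times the trace norm of the strictly upper triangular $n\times n$ matrix of ones. That trace norm has order $n\log n$, by the classical estimate for triangular truncation (cf.\ \cite{KP}), a contradiction.
\end{proof}

{\bf Remark.} For finite rank projections, Theorem \ref{main2} turns questions about contractivity into algebra. As an illustration, it is asked in Remark 3 after \cite[Theorem 4.10]{BN} whether the kernel of a unital contractive projection is an ideal when the range generates the algebra. For $v\in\Cdb^2$ let $n(v)$ be the block matrix on $\Cdb\oplus\Cdb^2\oplus\Cdb\oplus\Cdb^2\oplus\Cdb$ whose only nonzero blocks are $r,c,r,c$ on the superdiagonal, where $r=[v_1\ \ v_2]$ and $c=[v_2\ \ {-v_1}]^\intercal$. These matrices generate a graded unital algebra $A_0\oplus\cdots\oplus A_4$. Let $P$ delete $A_2$ and $A_3$. If $x=\lambda1+n(v)+\mu e_{17}$ then $d(x)=n(v)^2$, which is supported in the $(2,4)$ block because $rc=0$. Hence $A_2d(x)=d(x)A_2=0$ and $n(v)^3=0$, so (ii) holds. Thus $P$ is contractive after renorming. However $n(e_2)n(e_1)^2n(e_2)=-e_{17}\notin\Ker P$. So the answer is no, in both the associative and the Jordan sense.

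\section{Symmetric and bicontractive projections}

A projection $P$ is {\em symmetric} if $\|1-2P\|\le1$, and {\em bicontractive} if $P$ and $1-P$ are contractive. Theorem \ref{unital} gives the following real linear form of \cite[Corollary 5.3]{BN}.

\begin{corollary}
Let $P$ be a unital real linear symmetric projection on a unital Jordan operator algebra $A$. There is a closed Jordan ideal of cube zero containing $P(a\circ x)-P(a)\circ x$ for all $a\in A$ and $x\in P(A)$. If $A$ is nondegenerate then these differences vanish, and $P(A)$ is a real Jordan subalgebra.
\end{corollary}

\begin{proof}
The map $\theta=2P-1$ is a unital surjective real linear isometry fixing $x$, and the difference in question is $\frac12(\theta(a\circ x)-\theta(a)\circ\theta(x))$. Now apply Theorem \ref{unital}. As we saw in Section 3, a nondegenerate algebra has no nonzero ideal of cube zero.
\end{proof}

The bicontractive projection problem of \cite{BNp,BN} asks when the range of a real positive bicontractive projection is a (Jordan) subalgebra. A sufficient condition, that $\Ker P\cap{\rm joa}(P(A))$ be densely spanned by real positive elements, is given in \cite[Theorem 6.3]{BN}. For completely bicontractive projections, nilpotent elements appear as the obstruction in \cite[Section 4]{BNp}. We show that they are the only obstruction, with no assumption on matrix norms.

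\begin{theorem}
Let $P$ be a real positive bicontractive projection on an approximately unital Jordan operator algebra $A$. Then $d(x)Ad(x)=0$ for all $x\in P(A)$. Hence $P(A)$ is a Jordan subalgebra if and only if $\Ker P\cap{\rm joa}(P(A))$ contains no nonzero $b$ with $bAb=0$. This is always the case if $A$ is nondegenerate.
\end{theorem}

\begin{proof}
By the reduction at the start of \cite[Section 6]{BN}, $q=P^{**}(1)$ is an orthogonal projection, $P(A)\subset qA^{**}q$, and $P^{**}$ restricts to a unital bicontractive projection on $qA^{**}q$. Since $d(x)=qd(x)q$, we may assume that $A$ and $P$ are unital.

Let $(c,\varphi)$ be a norming pair for $\Ker P$. The functional $\varphi\circ(1-P)$ norms $c$ in $A$ and vanishes at $1$, so by (\ref{tang}) it vanishes at $c^2$. Harris's theorem gives $c^2\in P(A)$ for all $c\in\Ker P$, a fact also found in \cite[Lemma 6.1]{BN}. Put $d=d(x)$. By polarization $c\circ d\in P(A)$, while $P(c\circ d)=0$ by Theorem \ref{ident}. So $c\circ d=0$ for all $c\in\Ker P$. By Theorem \ref{ident} again, we may take $c=a\circ d$ as well as $c=d$. Then $dad=0$ by (\ref{xax}).

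The remaining assertions follow, since $d(x)\in\Ker P\cap{\rm joa}(P(A))$, and this space is zero if $P(A)$ is a Jordan subalgebra.
\end{proof}

\end{document}
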